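\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dg}{\mathcal{DG}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Optimal boundedness of divisors computing MLDs]{Divisors computing minimal log discrepancies: the optimal bound for surfaces, and unboundedness in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

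\begin{document}

\begin{abstract}
Han and Luo proved that on an lc surface germ $(X\ni x,B)$ with coefficients in a DCC set, some divisor $E$ computing the minimal log discrepancy has $a(E,X,0)$ bounded. We replace the DCC by a necessary and sufficient condition: for some $\gamma>0$, no sum of coefficients lies in $(1,1+\gamma)$. We determine the best bound for every $\gamma\in(0,1]$. For $\gamma=1/n$ with $n\ge2$ it is $n^2+n-1$. These results hold in every characteristic. We show that in this generality the theorem of Han and Luo does not extend to all dimensions. It fails in every positive characteristic, and already for klt fourfolds in characteristics $2$, $3$ and $5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed. Its characteristic is arbitrary unless we specify it.

A prime divisor $E$ over a germ $X\ni x$ \emph{computes} the minimal log discrepancy (MLD) of an lc germ $(X\ni x,B)$ if $a(E,X,B)=\mld(X\ni x,B)$. In connection with Shokurov's ACC conjecture, Nakamura predicted that such an $E$ can be found with $a(E,X,0)$ bounded, when $X\ni x$ is a fixed klt germ and the coefficients of $B$ lie in a fixed finite set \cite[Conjecture 1.1]{MN18}. For surfaces this is due to Alexeev \cite{Ale93}, Musta\c{t}\u{a}--Nakamura \cite{MN18} and Ishii \cite{Ish21}. For threefolds in characteristic zero, see the work of Kawakita \cite{Kaw23,Kaw24}. Han and Luo asked for a bound which does not depend on the germ. Over $\mathbb{C}$, their question was stated as a conjecture by Han, Liu and Luo.

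\begin{conj}[cf. \cite{HL20,HLL22}]\label{conj}
Fix a positive integer $d$ and a set $\Gamma\subseteq[0,1]$ satisfying the descending chain condition (DCC). There is a number $N$ such that the MLD of every $d$-dimensional lc germ $(X\ni x,B)$, with $X$ $\Qq$-Gorenstein and $B\in\Gamma$, is computed by a divisor $E$ with $a(E,X,0)\le N$.
\end{conj}

The main theorem of Han and Luo is the case $d=2$, in any characteristic \cite[Theorem 1.2]{HL20}. The case of terminal complex threefolds with MLD at least $1$ is proved in \cite{HLL22}. For singular surfaces, the proof in \cite{HL20} uses the DCC through the ACC for partial log discrepancies, and it gives no value for $N$. This leaves three questions: which hypothesis on $\Gamma$ is really needed, what the best $N$ is, and whether the dimension can be arbitrary.

\medskip

Our first result concerns the hypothesis and the bound. Let $\Sigma(\Gamma)$ be the set of finite sums of elements of $\Gamma$. Repetitions and the empty sum are allowed. For $\gamma\in(0,1]$, we say that $\Gamma$ \emph{has gap $\gamma$} if $\Sigma(\Gamma)\cap(1,1+\gamma)=\emptyset$, and we put
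$$N(\gamma):=\max\Big\{q+r\ \Big|\ q,r\in\Zz_{>0},\ \gcd(q,r)=1,\ q(q-1)\le r\le \frac q\gamma\Big\}.$$
Thus $N(1)=2$, and $N(1/n)=n^2+n-1$ for every integer $n\ge2$.

\begin{thm}\label{thm:main}
Let $\Gamma\subseteq[0,1]$ be any set with gap $\gamma\in(0,1]$. Then the MLD of every lc surface germ $(X\ni x,B)$ with $B\in\Gamma$ is computed by a divisor $E$ such that
$$a(E,X,0)\le N(\gamma).$$
For every $\gamma\in(0,1]$, the number $N(\gamma)$ is the smallest one for which this statement holds.
\end{thm}

Every DCC set has a gap. So do many other sets, such as the interval $[\frac{1+\gamma}{2},1]$. The gap condition was introduced in \cite[Theorem 1.3]{HL20} for smooth $X$, with the bound $2^{\lfloor1+32/\gamma^2+1/\gamma\rfloor}$. Again for smooth $X$, B.~Chen \cite[Theorem 1.3]{Che20} lowered this to
\begin{equation}\label{eq:chen}
\Big\lfloor\frac{1+\gamma}{b_0\gamma}\Big\rfloor+\Big\lceil\frac{1+\gamma}{b_0}\Big\rceil,\qquad b_0:=\inf(\Gamma\setminus\{0\}),
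\end{equation}
and showed that this value is attained for a sequence of pairs $(b_0,\gamma)$. As a bound in $\gamma$ alone, \eqref{eq:chen} gives $(n+1)^2$ at $\gamma=1/n$. For singular $X$, the effective result \cite[Theorem 6.4]{HL20} needs gaps above further integers, and its bound grows with the determinant $\det(X\ni x)$ of the minimal resolution.

The next theorem shows that a large determinant in fact helps. Its first part is at least as strong as \eqref{eq:chen} when $X$ is smooth. Its second part bounds all divisors computing the MLD, which was done for smooth germs and for fixed klt germs in \cite[Theorems 1.4 and 6.5]{HL20}.

\begin{thm}\label{thm:all}
In Theorem \ref{thm:main}, let $b_0\in(0,1]$ be a lower bound for $\Gamma\setminus\{0\}$, for instance $b_0=\gamma$.
\begin{enumerate}
\item The divisor $E$ can be chosen so that, in addition,
$$a(E,X,0)\le\max\Big\{1,\ \frac{(1+\gamma)^2}{\gamma\, b_0\det(X\ni x)}\Big\}.$$
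\item If $1\notin\Sigma(\Gamma)$, then both bounds hold for every divisor computing $\mld(X\ni x,B)$.
\end{enumerate}
\end{thm}

Neither hypothesis on $\Gamma$ can be weakened.

\begin{cor}\label{cor:iff}
Let $\Gamma\subseteq[0,1]$ be any set, and consider all lc surface germs $(X\ni x,B)$ with $B\in\Gamma$.
\begin{enumerate}
\item There is a uniform bound on $a(E,X,0)$ for some $E$ computing the MLD if and only if $\Gamma$ has a gap.
\item There is a uniform bound on $a(E,X,0)$ for every $E$ computing the MLD if and only if $\Gamma$ has a gap and $1\notin\Sigma(\Gamma)$.
\end{enumerate}
\end{cor}

We also find the exact constants for the two most common coefficient sets. For a bounded denominator the constant is linear, whereas \eqref{eq:chen} is quadratic.

\begin{thm}\label{thm:special}
For $d=2$, the smallest $N$ in Conjecture \ref{conj} is
\begin{enumerate}
\item $2m-1$, if $\Gamma=\frac1m\Zz\cap[0,1]$ with $m\ge2$, and
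\item $7$, if $\Gamma=\{1-\frac1l\mid l\in\Zz_{>0}\}\cup\{1\}$.
\end{enumerate}
\end{thm}

\medskip

Since all of the above is independent of the characteristic, one might expect the same of Conjecture \ref{conj}. Our second main result shows that this is false. For a prime $p$, put $d(p):=4$ if $p\le5$. If $p\ge7$, put $d(p):=m+2$, where $m$ is the least positive integer with $m(m+1)/2\ge p$. In all cases $d(p)<\sqrt{2p}+3$.

\begin{thm}\label{thm:charp}
Assume that $\operatorname{char}\Bbbk=p>0$, and let $d\ge d(p)$. There is a rational number $b_p\in(0,1]$, with $b_2=1$, which has the following property. For every positive integer $M$ there is an lc germ $(X\ni x,B)$ of dimension $d$ such that
\begin{enumerate}
\item $X$ is $\Qq$-factorial and klt, and $B$ is $b_p$ times a prime divisor, and
\item $a(E,X,0)\ge M$ for every divisor $E$ computing $\mld(X\ni x,B)$.
\end{enumerate}
Hence Conjecture \ref{conj} fails in every positive characteristic, even when $\Gamma$ has one element.
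\end{thm}

The germs in Theorem \ref{thm:charp} vary with $M$, so Nakamura's conjecture on a fixed germ is not contradicted. The construction is purely inseparable. This paper does not decide Conjecture \ref{conj} in characteristic zero, or for threefolds in positive characteristic.

\medskip

\textit{Structure of the paper.} Section 2 outlines the arguments and names their sources. Section 3 collects the tools. Section 4 proves Theorem \ref{thm:main}, Theorem \ref{thm:all} and Corollary \ref{cor:iff}. Sections 5 and 6 prove Theorems \ref{thm:special} and \ref{thm:charp} respectively.

\section{Sketch of the proofs}

\noindent\textit{Sketch of the proof of Theorem \ref{thm:main}.} Choose a divisor $E$ computing the MLD which is reached from the minimal resolution by as few blow-ups as possible. The curves over $x$ on the resulting surface form a chain. This step is \cite[Lemma 3.18]{HL20}; see also \cite{Kaw17,LX21}. Han and Luo then localize at a point of the minimal resolution, which forces them to control the coefficients of the exceptional curves. We keep the whole chain instead.

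Let $q\le r$ be the determinants of the two branches of the chain at $E$, and let $\Delta=\det(X\ni x)$. Then $a(E,X,0)=(q+r)/\Delta$. The shorter branch gives an element $\alpha+q\lambda=1+g$ of $\Sigma(\Gamma)$, where $\alpha,\lambda\in\Sigma(\Gamma)$ and $0<g\le q/r$. Hence $q\le(1+g)/\gamma$ and $r\le q/\gamma$, whatever the singularity is. For smooth $X$ these two inequalities correspond to the Newton polygon estimates of \cite{Che20}, which build on \cite{Ish21}. To reach the exact constant we apply the gap condition to the whole progression $\alpha+j\lambda$, and use the minimality of $E$ once more.

\medskip

\noindent\textit{Sketch of the proof of Theorem \ref{thm:charp}.} In characteristic $2$, put $h=t_1^{2M}$. Let $X$ be the quotient of $\Aa^4$ by the derivation
$$D=x_1^2\partial_{x_1}+x_2^2\partial_{x_2}+h\,(x_1\partial_{x_1}+x_2\partial_{x_2}+t_1\partial_{t_1}+t_2\partial_{t_2}),$$
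and let $B$ be the image of $\{x_1=0\}$. Along a divisor where the term containing $h$ is negligible, $X$ behaves like the product of a $D_4$ singularity with the $(t_1,t_2)$-plane. The log discrepancy of such a divisor over the origin is at least $2$. Where the term containing $h$ dominates, $X$ behaves like a quotient by $\mu_2$. There $t_1$ and $t_2$ may have order $\frac12$, and the log discrepancy drops to $\frac32$. This can only happen when $x_1$ and $x_2$ vanish at least as much as $h$ does, which makes $a(E,X,0)$ large.

Quotients by derivations go back to \cite{RS76}. Posva \cite{Pos} has used them to construct other pathological singularities of the minimal model program.

\section{Preliminaries}

Our terminology for pairs follows \cite{KM98}, except that $a(E,X,B)$ denotes the log discrepancy. In a germ $(X\ni x,B)$, the point $x$ is closed, $B\ge0$, and every component of $B$ passes through $x$. A divisor over $X\ni x$ is a prime divisor with center $x$. The notation $B\in\Gamma$ means that the coefficients of $B$ lie in $\Gamma$.

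\subsection{Arithmetic of sets}

\begin{lem}\label{lem:gap}
If $\Gamma$ has gap $\gamma$, then every nonzero $s\in\Sigma(\Gamma)$ satisfies $s\ge\gamma$.
\end{lem}

\begin{proof}
The multiple $(\lfloor1/s\rfloor+1)s$ lies in $\Sigma(\Gamma)\cap(1,1+s]$.
\end{proof}

\subsection{Singularities of pairs}

Let $(X\ni x,B)$ be an lc surface germ, and let $\widetilde X\to X$ be the minimal resolution. Every curve $C\subset\widetilde X$ over $x$ satisfies $a(C,X,B)\le a(C,X,0)\le1$. The number $\det(X\ni x)$ is the absolute value of the determinant of the intersection matrix of these curves, and it is $1$ if $X$ is smooth. Further blow-ups do not change this absolute value.

If $X$ is klt at $x$, these curves are smooth and rational, they have simple normal crossings, and their dual graph is a tree. See \cite[Theorem 4.7]{KM98}, and \cite[\S3.3]{Kol13} for arbitrary characteristic. If $X$ is not klt at $x$, then $B=0$, because a nonzero $B$ strictly lowers every log discrepancy over $x$. In that case every divisor computing the MLD has $a(E,X,0)=0$.

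\begin{lem}\label{lem:terminal}
Let $z$ be a point on a smooth surface $Z$, and let $G\ge0$ have multiplicity $\mu<1$ at $z$. Let $F$ be the exceptional curve of the blow-up $Z'\to Z$ of $z$. Then $a(F,Z,G)=2-\mu$, and $a(E,Z,G)>2-\mu$ for every other divisor $E$ over $Z\ni z$.
\end{lem}

\begin{proof}
The crepant pullback of $G$ is $G'-(1-\mu)F$, where the strict transform $G'$ has multiplicity at most $\mu$ at each point of $F$. By induction on the number of blow-ups needed to extract $E$, we have $a(E,Z',G')\ge2-\mu$. Now add $(1-\mu)\ord_EF>0$.
\end{proof}

\subsection{Extracting divisors computing MLDs}

In this subsection $(X\ni x,B)$ is an lc surface germ with $X$ klt and $B\in\Gamma$. We write $\Sigma=\Sigma(\Gamma)$.

Let $E$ compute the MLD, and suppose that $E$ is not a curve on $\widetilde X$. Starting from $\widetilde X$, blow up the center of $E$ until it becomes a curve, and call the resulting surface $Y$. Let $\dg$ be the dual graph of the curves of $Y$ over $x$. It is a tree of smooth rational curves. For a vertex $C$ put
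$$w_C:=-C^2,\qquad a_C:=a(C,X,B),\qquad \beta_C:=B'\cdot C\in\Sigma,$$
where $B'$ is the strict transform of $B$. Then $w_E=1$, and $w_C\ge2$ for $C\ne E$. Adjunction gives
\begin{equation}\label{eq:adj}
w_Ca_C+\beta_C+\sum_{C'\text{ adjacent to }C}(1-a_{C'})=2.
\end{equation}
The vertex $E$ has at most two neighbors. So $\dg\setminus\{E\}$ consists of two \emph{branches}, each connected or empty. Put $a_0:=a_E$ and $\lambda:=\beta_E$. Let $a_1$ and $a_{-1}$ be the log discrepancies of the neighbors of $E$ in the two branches, with the value $1$ for an empty branch. For $C=E$, equation \eqref{eq:adj} reads
\begin{equation}\label{eq:E}
a_{-1}+a_1=a_0+\lambda.
\end{equation}

\begin{defn}
A divisor $E$ computing the MLD is \emph{first} if it is a curve on $\widetilde X$, or if no other vertex of $\dg$ computes the MLD.
\end{defn}

A first divisor always exists: minimize the number of blow-ups over $\widetilde X$.

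\begin{lem}\label{lem:branch}
Suppose that the branch corresponding to $a_1$ is a chain $C_1,\dots,C_l$, with $l\ge0$ and $C_1$ adjacent to $E$. Define
$$r_{l+1}=0,\qquad r_l=1,\qquad r_{i-1}=w_{C_i}r_i-r_{i+1}\quad(1\le i\le l).$$
Then $r_0>r_1>\dots>r_{l+1}$, and
$$r_0a_1-r_1a_0=1-\beta,\qquad\text{where }\beta:=\sum_{i=1}^l r_i\beta_{C_i}\in\Sigma.$$
\end{lem}

\begin{proof}
The inequalities follow from $w_{C_i}\ge2$. Put $a_i=a_{C_i}$ for $1\le i\le l$, and $a_{l+1}=1$. By \eqref{eq:adj}, $w_{C_i}a_i+\beta_{C_i}=a_{i-1}+a_{i+1}$. Hence
$$(r_{i-1}a_i-r_ia_{i-1})+r_i\beta_{C_i}=r_ia_{i+1}-r_{i+1}a_i.$$
Summing over $i$ proves the formula.
\end{proof}

For $0\le i\le l$, the number $r_i$ is the determinant of the negative of the intersection matrix of $C_{i+1},\dots,C_l$.

The next lemma is a version of \cite[Lemmas 3.18 and 6.1]{HL20}. We give a proof which treats both cases together and allows the MLD to be zero.

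\begin{lem}\label{lem:chain}
If $E$ is first, or if $1\notin\Sigma$, then $\dg$ is a chain.
\end{lem}

\begin{proof}
If $a_0>1$, then $X$ is smooth and $\mult_xB<1$. So $\dg=\{E\}$ by Lemma \ref{lem:terminal}.

Assume that $a_0\le1$. Then $a_C\le1$ for every vertex $C$. Otherwise, the first blow-up producing a curve with $a_C>1$ is centered at a point where the crepant boundary is effective of multiplicity less than $1$. Lemma \ref{lem:terminal} would then give $a_0>1$.

Regard $E$ as the root of $\dg$. For a vertex $C\neq E$ with parent $P$, equation \eqref{eq:adj} becomes
\begin{equation}\label{eq:root}
w_Ca_C+\beta_C+\sum_{C'\text{ a child of }C}(1-a_{C'})=1+a_P.
\end{equation}
All terms on the left are non-negative, and $w_C\ge2$. Therefore
\begin{equation}\label{eq:convex}
2a_C\le1+a_P,\qquad a_{C'}-a_C\ge a_C-a_P\ \text{ for each child $C'$ of $C$}.
\end{equation}
Since $a_0$ is minimal, the increments of $a_C$ along any path leaving $E$ are non-negative and non-decreasing.

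Suppose that a vertex $C\ne E$ has two children $C'$ and $C''$. By \eqref{eq:convex}, both $1-a_{C'}$ and $1-a_{C''}$ are at least $(1-a_C)/2$. So \eqref{eq:root} gives $a_C\le a_P$. Hence the log discrepancy equals $a_0$ along the whole path $E,C_1,\dots,C_l=C$. This is impossible if $E$ is first, so we may assume that $1\notin\Sigma$. The estimates just used for $C$ are equalities. In particular $a_{C'}=a_{C''}=(1+a_0)/2$, and \eqref{eq:root} gives $w_{C'}=w_{C''}=2$.

If $a_0>0$, then \eqref{eq:root} also gives $w_{C_i}=2$ for $1\le i\le l$. The cycle $2(E+C_1+\dots+C_l)+C'+C''$ then has self-intersection $0$. This contradicts negative definiteness.

Now let $a_0=0$. By \eqref{eq:root}, the curves $C_1,\dots,C_l,C',C''$ are disjoint from $B'$, and any further child of one of them has log discrepancy $1$. The first inequality of \eqref{eq:convex} rules out such a child. So these curves form a whole branch, say the one corresponding to $a_1=0$. By \eqref{eq:E}, $\lambda=a_{-1}$.

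If the other branch also contains a vertex with two children, then it too is disjoint from $B'$, and $\lambda=a_{-1}=0$. Thus $B=0$ and $a(E,X,0)=0$, although $X$ is klt. Otherwise Lemma \ref{lem:branch} applies to the other branch. It gives $qa_{-1}=1-\alpha$ with $q\in\Zz_{>0}$ and $\alpha\in\Sigma$. Then $1=\alpha+q\lambda\in\Sigma$, again a contradiction.
\end{proof}

\subsection{Quotients by derivations}

In this subsection $\operatorname{char}\Bbbk=p>0$. Let $V$ be a normal variety, and let $D\ne0$ be a $\Bbbk$-derivation of $\Bbbk(V)$ with $D^p\in\Bbbk(V)D$. The functions killed by $D$ define a normal variety $V/D$ and a finite purely inseparable morphism $\pi\colon V\to V/D$ of degree $p$. For a prime divisor $F\subset V$ with uniformizer $z$, let $m_F$ be the largest integer $m$ such that $z^{-m}D$ preserves $\mathcal O_{V,F}$. We use the formula of Rudakov and Shafarevich (\cite{RS76}; see \cite[\S2]{PW22} for normal varieties):
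\begin{equation}\label{eq:RS}
K_V\sim\pi^*K_{V/D}+(p-1)\sum_Fm_FF.
\end{equation}

Now let $V=\Aa^d$, let $D$ have polynomial coefficients without a common factor, and put $X=V/D$. The variety $X$ is $\Qq$-factorial, since the $p$-th power of every polynomial is a function on $X$. Prime divisors $E$ over $X$ correspond bijectively to prime divisors $F$ over $V$. The valuation $\ord_F$ restricts to $e\cdot\ord_E$, where $e\in\{1,p\}$.

\begin{lem}\label{lem:quot}
Put $v=\ord_F$. Put $\delta=m_F$ if $e=1$, and $\delta=m_F-1$ if $e=p$.
\begin{enumerate}
\item We have $e=p$ if and only if $v(Dz)=m_F$.
\item For $f\in\Bbbk(V)^*$ we have $v(Df)\ge v(f)+\delta$. If $e=p$, equality holds exactly when $p\nmid v(f)$.
\item We have $e\cdot a(E,X,0)=a(F,V,0)-(p-1)\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D'=z^{-m_F}D$. For a unit $u\in\mathcal O_{F}$ of the valuation ring of $v$ and an integer $j$,
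\begin{equation}\label{eq:leibniz}
D'(uz^j)=juz^{j-1}D'z+z^jD'u.
\end{equation}
If $D'z$ is a unit, then $D$ kills no uniformizer, so $e=p$. If $D'z$ is not a unit, then $D'$ induces a derivation of the residue field of $F$, which is nonzero by the maximality of $m_F$. It kills the residue field of $E$. So the residue extension has degree $p$, and $e=1$. This proves (1), and (2) follows from \eqref{eq:leibniz}.

For (3), take a normal projective birational model $X'\to X$ containing $E$. Let $V'$ be the normalization of $X'$ in $\Bbbk(V)$, so that $X'=V'/D$. Compare \eqref{eq:RS} on $V'$ with the pullback of $K_V\sim\pi^*K_X$. We find that
$$\sum_{F\subset V'}\Big(a(F,V,0)-1-(p-1)m_F-e\,\big(a(E,X,0)-1\big)\Big)F\sim_{\Qq}0,$$
where $E$ and $e$ vary with $F$. This divisor is exceptional over $V$, so it is zero. For either value of $e$, the vanishing of the coefficient of $F$ is (3).
\end{proof}

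\section{Proof of Theorem \ref{thm:main}}

We first translate the problem into arithmetic.

\begin{prop}\label{prop:data}
Let $\Gamma$ have gap $\gamma$, and put $\Sigma=\Sigma(\Gamma)$. Let $(X\ni x,B)$ be an lc surface germ with $X$ klt and $B\in\Gamma$, and let $E$ compute its MLD. Assume that
$$\text{\rm(a) $E$ is first,}\qquad\text{or}\qquad\text{\rm(b) $1\notin\Sigma$.}$$
Assume also that $E$ is not a curve on $\widetilde X$ and, if $X$ is smooth, that $E$ is not the exceptional curve of the blow-up of $x$.

Then there are integers $0\le q'<q$ and $0\le r'<r$ with $q\le r$ and $r\ge2$, elements $\alpha,\beta,\lambda\in\Sigma$, and real numbers $a_0,\varepsilon\ge0$, such that the following hold for $\Delta:=\det(X\ni x)$ and $g:=\alpha+q\lambda-1$.
\begin{enumerate}
\item $\Delta=q(r-r')-rq'$ and $a(E,X,0)=(q+r)/\Delta$. In particular $\gcd(q,r)$ divides $\Delta$.
\item $g=q\varepsilon+q'a_0$ and $1-\beta=r\varepsilon+(r-r')a_0$. In case {\rm(a)}, $\varepsilon>0$.
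\item $rg\le q(1-\beta)$ and $\Delta\varepsilon=(r-r')g-q'(1-\beta)$.
\item $\gamma\le g\le1$, $\alpha\le1$, and $\lambda\ge\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:chain}, Lemma \ref{lem:branch} applies to both branches. It gives
\begin{equation}\label{eq:two}
qa_{-1}-q'a_0=1-\alpha,\qquad ra_1-r'a_0=1-\beta,
\end{equation}
where we name the branches so that $q\le r$. If $r=1$, then both branches are empty and $E$ comes from blowing up a smooth point $x$. So $r\ge2$, and the second branch is not empty. Hence $\varepsilon:=a_1-a_0$ is non-negative, and it is positive in case (a).

By \eqref{eq:E}, $\lambda=a_{-1}+\varepsilon$. Substituting in \eqref{eq:two} gives (2). Expanding the determinant of the chain along the row of $E$ gives $\Delta=qr-q'r-qr'$. Solving (2) for $\varepsilon$ and $a_0$ gives the formula for $\Delta\varepsilon$, and
$$\Delta a_0=q(1-\beta)-rg=q(1-\beta)+r(1-\alpha)-qr\lambda.$$
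This proves (3). The last identity is a formal consequence of \eqref{eq:adj}, so it also holds on the same surface $Y$ with $B$ replaced by $0$. Thus $\Delta\cdot a(E,X,0)=q+r$, which proves (1).

By (2), $g\ge0$. In case (a) we have $g\ge q\varepsilon>0$. In case (b) we have $g\ne0$, since $1+g\in\Sigma$. So $g\ge\gamma$ in both cases, and $g\le q/r\le1$ by (3). If the first branch is empty, then $\alpha=0$. Otherwise $a_{-1}\ge a_0$, and \eqref{eq:two} gives $\alpha\le1$. As $\alpha+q\lambda>1$, it follows that $\lambda>0$. Hence $\lambda\ge\gamma$ by Lemma \ref{lem:gap}.
\end{proof}

\begin{prop}\label{prop:bound}
In Proposition \ref{prop:data}, we have $(q+r)/\Delta\le N(\gamma)$.
\end{prop}

\begin{proof}
Put $S=q+r$, $\theta=1/\gamma$ and $n=\lfloor\theta\rfloor$. Let $k$ be the number of $j\in\{1,\dots,q\}$ with $\alpha+j\lambda>1$. By Proposition \ref{prop:data}(4) and the gap condition, $k\ge1$ and
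\begin{equation}\label{eq:k}
\alpha+(q-k)\lambda\le1,\qquad g\ge\gamma+(k-1)\lambda\ge k\gamma.
\end{equation}
It follows that
\begin{equation}\label{eq:qr}
k\le n,\qquad q\le n+k,\qquad r\le\frac{q\theta(1-\beta)}{k}.
\end{equation}
So $S\le\Phi(k):=(n+k)(\theta+k)/k$. The function $\Phi$ is decreasing on $[1,n]$.

If $\Delta=1$, then $q$ and $r$ are coprime and $q<r\le q\theta$. Either $r\ge q(q-1)$ or $r<q(q-1)$, so
\begin{equation}\label{eq:alt}
\Delta=1\quad\Longrightarrow\quad S\le N(\gamma)\ \text{ or }\ S<q^2.
\end{equation}

\medskip

\noindent\textbf{Case 1:} $\theta\ge n+\frac1{n+1}$. The pair $(n+1,n^2+n+1)$ shows that $N(\gamma)\ge(n+1)^2+1$. If $\Delta\ge2$, then
$$S/\Delta\le\Phi(1)/2<(n+1)(n+2)/2\le N(\gamma).$$
If $k\ge2$, then $n\ge2$ and
$$S\le\Phi(2)<(n+2)(n+3)/2\le(n+1)^2+1.$$
If $\Delta=k=1$, then $q\le n+1$, and we conclude by \eqref{eq:alt}.

\medskip

\noindent\textbf{Case 2:} $\theta<n+\frac1{n+1}$. The pair $(1,1)$, and the pair $(n,n^2-1)$ for $n\ge2$, show that $N(\gamma)\ge\max\{2,n^2+n-1\}$. Since $\Phi(1)<(n+1)^2+1$, we have $S\le(n+1)^2\le2N(\gamma)$. So we may assume that $\Delta=1$.

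If $k=n$, then \eqref{eq:qr} gives $q\le2n$ and $r<q+\frac{q}{n(n+1)}\le q+1$. This contradicts $r>q$. If $k\ge2$ and $n\ge4$, then
$$S\le\Phi(2)<(n+2)^2/2+1\le n^2+n-1.$$
There remain two possibilities: $k=1$ with $n\ge2$, and $(n,k)=(3,2)$. Suppose that $q<n+k$. In the first possibility we conclude by \eqref{eq:alt}. In the second, $q\le4$ and $r\le6$, so $S\le10<N(\gamma)$. Thus we may assume that $q=n+k$.

We claim that
\begin{equation}\label{eq:claim}
\beta=0\quad\Longrightarrow\quad kr\ge nq+1.
\end{equation}
Suppose not. Since $q$ is prime to $r$ and $k<q$, we have $kr\ne nq$. Hence $kr-nq\le-1$. The integer $J:=k(r-r')-nq'$ satisfies $qJ=k+q'(kr-nq)<q$, so $J\le0$. By Proposition \ref{prop:data}(2),
$$k-ng=(kr-nq)\varepsilon+Ja_0\le-\varepsilon.$$
On the other hand $\alpha+n\lambda\le1$ by \eqref{eq:k}, so $g\le k\lambda\le k/n$. Together these force $\varepsilon=0$ and $\alpha+n\lambda=1$. The first equality is excluded in case (a), and the second in case (b). This proves \eqref{eq:claim}.

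Let $k=1$ and $n\ge2$, so that $q=n+1$. Then $r\le q\theta<nq+1$. By \eqref{eq:claim} and Lemma \ref{lem:gap}, $\beta\ge\gamma$. So \eqref{eq:qr} gives $r\le q(\theta-1)<n^2$. Also $r\neq n^2-1$, because $r$ is prime to $n+1$. Hence $S\le n^2+n-1$.

Finally let $(n,k)=(3,2)$, so that $q=5$ and $\gamma>\frac4{13}$. We show that this cannot occur. If $\beta>0$, then $\beta\ge\gamma$ and $r\le5(\theta-1)/2<6$, which contradicts $r>q$. So $\beta=0$. By \eqref{eq:claim}, $r\ge8$, and hence $g\le\frac58$. If $\alpha>0$, then $1+g=\alpha+5\lambda\ge6\gamma>\frac{13}8$, which is impossible. So $\lambda=(1+g)/5$, and \eqref{eq:k} gives
$$\gamma\le g-\lambda=\frac{4g-1}{5}\le\frac3{10}<\frac4{13},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
We may assume that $X$ is klt. Let $E$ be a first divisor computing the MLD, or any divisor computing it if $1\notin\Sigma(\Gamma)$. If $E$ is a curve on $\widetilde X$, then $a(E,X,0)\le1$. If $X$ is smooth and $E$ comes from blowing up $x$, then $a(E,X,0)=2$. Both bounds hold in these cases.

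Otherwise Propositions \ref{prop:data} and \ref{prop:bound} give $a(E,X,0)\le N(\gamma)$. Moreover $r\le q/g$, and $q\le(1+g)/\lambda\le(1+g)/b_0$. Since $\gamma\le g\le1$,
$$\Delta\cdot a(E,X,0)=q+r\le\frac{(1+g)^2}{g\,b_0}\le\frac{(1+\gamma)^2}{\gamma\,b_0}.$$
Example \ref{ex:sharp} below shows that $N(\gamma)$ cannot be lowered.
\end{proof}

We close the section with the examples. In them $X=\Aa^2$ has coordinates $x_1,x_2$, and $E_{i,j}$ is the toric divisor with coprime weights $(i,j)$. So $a(E_{i,j},X,0)=i+j$. We use two standard facts about a log resolution of an lc pair.
\begin{itemize}
\item A divisor centered in an exceptional curve $C$ has log discrepancy at least that of $C$.
\item If only one component of the crepant boundary has coefficient $1$, then it is the only divisor with log discrepancy $0$.
\end{itemize}

The first example is modeled on an example of B.~Chen \cite{Che20}.

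\begin{ex}\label{ex:sharp}
If $\gamma>\frac23$, then $N(\gamma)=2$, and this value is attained for $B=0$.

Let $\gamma\le\frac23$, and let $(q,r)$ attain the maximum defining $N(\gamma)$. The pair formed by $2$ and the largest odd integer not exceeding $2/\gamma$ is allowed in that maximum, and its sum exceeds $1+1/\gamma$. So $q\ge2$, $r\ge3$, and $b:=\frac1q+\frac1r<1$. From $r\ge q(q-1)$ we get $(q-1)b\le1$, while $qb=1+q/r\ge1+\gamma$. Hence $\Gamma=\{b\}$ has gap $\gamma$.

Let $B=b\cdot\{x_2^q=x_1^r\}$. Any smooth toric model containing $E_{q,r}$ is a log resolution, and
$$a(E_{i,j},X,B)=i+j-\Big(\frac1q+\frac1r\Big)\min\{ri,qj\}\ge0,$$
with equality only for $(i,j)=(q,r)$. So $E_{q,r}$ is the only divisor computing the MLD at the origin, and $a(E_{q,r},X,0)=N(\gamma)$.
\end{ex}

The second example generalizes \cite[Examples 4.3 and 6.9]{HL20}.

\begin{ex}\label{ex:nec}
Let $b_1,\dots,b_l\in(0,1]$ have sum $1+g$ with $0\le g\le1$, and let $r$ be a positive integer with $rg\le1$. Put $B=\sum_ib_i\{x_2=c_ix_1^r\}$ with distinct $c_i\in\Bbbk^*$. Extracting $E_{1,1},\dots,E_{1,r}$ gives a log resolution, and $a(E_{1,j},X,B)=1-jg$ for $1\le j\le r$. So the germ is lc, and $E_{1,r}$ computes its MLD. If $g>0$, then every divisor $E$ computing the MLD is centered in $E_{1,r}$, and so $a(E,X,0)\ge r+1$.
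\end{ex}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The conditions are sufficient by Theorems \ref{thm:main} and \ref{thm:all}. If $\Gamma$ has no gap, apply Example \ref{ex:nec} with $b_i\in\Gamma$, with $g>0$ arbitrarily small, and with $r=\lfloor1/g\rfloor$. If $1\in\Sigma(\Gamma)$, apply it with $g=0$ and $r$ arbitrarily large.
\end{proof}

\section{Proof of Theorem \ref{thm:special}}

\begin{proof}[Proof of Theorem \ref{thm:special}]
For the upper bounds we may assume that we are in case (a) of Proposition \ref{prop:data}. If $g=1$, then $q=r$ by part (3) of that proposition. Then $q$ divides $\Delta$, and $a(E,X,0)\le2$. So we may also assume that $g<1$.

(1) Here $g\le1-\frac1m$. By Proposition \ref{prop:data}(3), $\Delta\varepsilon$ is a positive element of $\frac1m\Zz$, so $1/\Delta\le m\varepsilon$. By Proposition \ref{prop:data}(2),
$$a(E,X,0)=\frac{q+r}{\Delta}\le m(q\varepsilon+r\varepsilon)\le m(g+1)\le2m-1.$$

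For the lower bound, take $c\in\Bbbk\setminus\{0,1\}$ and consider on $X=\Aa^2$ the boundary
$$B=\frac1m\big(\{x_2=0\}+\{x_2^{m-1}=x_1^m\}+\{x_2^{m-1}=cx_1^m\}\big).$$
Then $a(E_{i,j},X,B)=\frac1m|mi-(m-1)j|$. As in Example \ref{ex:sharp}, the only divisor computing the MLD is $E_{m-1,m}$.

(2) This set has gap $\frac16$, and the two smallest nonzero elements of $\Sigma(\Gamma)$ are $\frac12$ and $\frac23$. From $\alpha+q\lambda=1+g<2$ we get $q\le3$. We have $g\ge\frac16$ if $q=1$, and $g\ge\frac12$ if $q=3$. If $q=2$, then $\alpha\ge\frac12$ or $\lambda\ge\frac23$, so $g\ge\frac13$. In every case $r\le q/g\le6$.

Suppose that $(q+r)/\Delta>7$. Then $\Delta=1$ and $(q,r)=(3,5)$, and so $(q',r')=(1,3)$. From $\alpha+3\lambda<2$ we get $\alpha=0$ and $\lambda=g=\frac12$. From $5g\le3(1-\beta)$ we get $\beta=0$. Then $\varepsilon=2g-1=0$ by Proposition \ref{prop:data}(3), a contradiction.

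The lower bound is Example \ref{ex:nec} with $(b_1,b_2)=(\frac12,\frac23)$ and $r=6$.
\end{proof}

\section{Proof of Theorem \ref{thm:charp}}

In this section $\operatorname{char}\Bbbk=p>0$ and $m=d(p)-2$.

\begin{lem}\label{lem:xi}
There are positive integer weights $w_1,\dots,w_m$ for the variables $x_1,\dots,x_m$, and a nonzero derivation $\xi$ of $\Bbbk[x_1,\dots,x_m]$, such that:
\begin{enumerate}
\item $\xi$ is homogeneous of degree $1$, and $\xi^p=0$;
\item the sum $W=\sum_i w_i$ satisfies $1\le W-(p-1)\le w_m$;
\item if $v$ is a real valuation and $\delta$ is a real number with $v(\xi x_i)\ge v(x_i)+\delta$ for all $i$, then $v(x_i)\ge w_i\delta$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\xi^p$ is a derivation, it suffices to check its vanishing on the variables.

For $p=2$, take the weights $(1,1)$ and $\xi=x_1^2\partial_{x_1}+x_2^2\partial_{x_2}$. All three properties are immediate.

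For $p=5$, take the weights $(2,3)$ and $\xi=x_2\partial_{x_1}+x_1^2\partial_{x_2}$. Repeated application of $\xi$ gives
$$x_1\mapsto x_2\mapsto x_1^2\mapsto2x_1x_2\mapsto2x_2^2+2x_1^3\mapsto10x_1^2x_2=0.$$
This proves (1), and (2) is clear. The hypothesis of (3) says that $v(x_2)\ge v(x_1)+\delta$ and $2v(x_1)\ge v(x_2)+\delta$. Hence $v(x_1)\ge2\delta$ and $v(x_2)\ge3\delta$.

For $p=3$ and for $p\ge7$, the number $m$ is the least positive integer with $m(m+1)/2\ge p$. In particular $m\le p-1$. Take $w_i=i$, so that (2) holds, and define
$$\xi x_i=x_{i+1}-x_1x_i,\qquad x_{m+1}:=0.$$
Consider the derivation $z_0\mapsto z_1\mapsto\dots\mapsto z_m\mapsto0$ of $\Bbbk[z_0,\dots,z_m]$. Its $p$-th power is zero, and it induces $\xi$ on the functions $x_i=z_i/z_0$. This proves (1). For (3), the equation $\xi x_m=-x_1x_m$ gives $v(x_1)\ge\delta$. Then $x_{i+1}=\xi x_i+x_1x_i$ gives $v(x_{i+1})\ge v(x_i)+\delta$ for $i<m$.
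\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
\textbf{Step 1: the germ.} Put $c=d-m\ge2$ and
$$V=\Spec\Bbbk[x_1,\dots,x_m,t_1,\dots,t_c].$$
Give each $t_j$ weight $1$, and extend $\xi$ by $\xi t_j=0$. Define
$$h=t_1^{pM},\qquad\eta=\sum_iw_ix_i\partial_{x_i}+\sum_jt_j\partial_{t_j},\qquad D=\xi+h\eta.$$
Every derivation kills $h$. If $f$ is homogeneous of degree $s$, then $(D-sh)f=\xi f$, which is homogeneous of degree $s+1$. Therefore
$$(D^p-h^{p-1}D)f=\prod_{j=0}^{p-1}\big(D-(s+j)h\big)f=\xi^pf=0.$$
So $D^p=h^{p-1}D$. A common prime factor of the coefficients of $D$ would divide $ht_1$ and $ht_2$, so it would be $t_1$. This is impossible, since $D\equiv\xi\not\equiv0$ modulo $t_1$. Thus Lemma \ref{lem:quot} applies to $\pi\colon V\to X:=V/D$, and $X$ is $\Qq$-factorial.

Let $x$ be the image of the origin, and put
$$b=\frac{W-(p-1)}{w_m}\in(0,1],\qquad B=\frac bp\Div_X(x_m^p).$$
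Then $\pi^*B=b\cdot\{x_m=0\}$. By Lemma \ref{lem:quot}(1), $B$ is $b_p$ times a prime divisor, where $b_p=b$ if $x_m$ divides $\xi x_m$, and $b_p=b/p$ otherwise. This number depends only on $p$, and $b_2=1$.

\medskip

\noindent\textbf{Step 2: lower bounds for log discrepancies.} Let $E$ be any prime divisor over $X$, with any center. Let $F$, $v$, $e$ and $\delta$ be as in Lemma \ref{lem:quot}. Since $Dt_j=ht_j$, Lemma \ref{lem:quot}(2) gives $\delta\le v(h)$. Hence $\xi x_i=Dx_i-w_ihx_i$ has value at least $v(x_i)+\delta$. By Lemma \ref{lem:xi}(3),
\begin{equation}\label{eq:deep}
v(x_i)\ge w_i\delta\qquad(1\le i\le m).
\end{equation}
The coordinate hyperplanes of $V$ form an lc pair, so
$$a(F,V,0)\ge\sum_iv(x_i)+\sum_jv(t_j).$$
If $\delta\le0$, then $a(E,X,0)>0$ by Lemma \ref{lem:quot}(3). If $\delta>0$, the same formula and \eqref{eq:deep} give
\begin{equation}\label{eq:klt}
e\cdot a(E,X,0)\ge\big(W-(p-1)\big)\delta\ge\delta.
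\end{equation}
So $X$ is klt. Next, $p-1=W-bw_m$, and therefore
\begin{equation}\label{eq:lc}
\begin{aligned}
e\cdot a(E,X,B)&=a(F,V,0)-(p-1)\delta-b\,v(x_m)\\
&\ge\sum_{i<m}\big(v(x_i)-w_i\delta\big)+(1-b)\big(v(x_m)-w_m\delta\big)+\sum_jv(t_j)\\
&\ge\sum_jv(t_j).
\end{aligned}
\end{equation}
So $(X,B)$ is lc. As $K_X+B$ is $\Qq$-Cartier, its log discrepancies have bounded denominators. In particular the MLD at $x$ is attained.

\medskip

\noindent\textbf{Step 3: divisors of small log discrepancy.} We show that a divisor $E$ over $X\ni x$ with $a(E,X,B)<c$ satisfies $a(E,X,0)\ge M$.

Here $v(t_j)\ge1$ for all $j$, and \eqref{eq:lc} gives $\sum_jv(t_j)<ec$. Hence $e=p$, and $1\le v(t_j)<p$ for some $j$. For this $j$, Lemma \ref{lem:quot}(2) gives $v(Dt_j)=v(t_j)+\delta$. This means that $\delta=v(h)\ge pM$. By \eqref{eq:klt}, $a(E,X,0)\ge\delta/p\ge M$.

\medskip

\noindent\textbf{Step 4: the MLD is less than $c$.} Put $L=pM+1$. Let $F$ be the toric divisor over $V$ with $v(x_i)=w_iL$ and $v(t_j)=1$. It is the divisor $\{z=0\}$ in the chart with coordinates
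$$z=t_1,\qquad y_i=x_i/t_1^{w_iL}\quad(1\le i\le m),\qquad u_j=t_j/t_1\quad(2\le j\le c).$$
Since $L\equiv1\pmod p$, the derivation $\eta$ kills every $y_i$ and $u_j$, and $\eta z=z$. Since $\xi$ has degree $1$, we have $\xi=z^L\xi_y$, where $\xi_y$ is $\xi$ written in the variables $y_i$. Thus
$$D=z^{L}(\partial_z+\xi_y).$$
So $m_F=L$, $e=p$ and $\delta=L-1$. Also $a(F,V,0)=WL+c$. The corresponding divisor $E$ over $X\ni x$ satisfies
$$p\cdot a(E,X,B)=WL+c-(p-1)(L-1)-bw_mL=c+p-1.$$
As $c\ge2$, we conclude that $\mld(X\ni x,B)\le(c+p-1)/p<c$. By Step 3, every divisor $E$ computing the MLD has $a(E,X,0)\ge M$.
\end{proof}

\begin{thebibliography}{HLL22}

\bibitem[Ale93]{Ale93} V.~Alexeev, \emph{Two two-dimensional terminations}, Duke Math. J. \textbf{69} (1993), 527--545.

\bibitem[Che20]{Che20} B.~Chen, \emph{Upper bound of discrepancies of divisors computing minimal log discrepancies on surfaces}, arXiv:2009.03613.

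\bibitem[HLL22]{HLL22} J.~Han, J.~Liu, and Y.~Luo, \emph{ACC for minimal log discrepancies of terminal threefolds}, arXiv:2202.05287.

\bibitem[HL20]{HL20} J.~Han and Y.~Luo, \emph{On boundedness of divisors computing minimal log discrepancies for surfaces}, arXiv:2005.09626. Statement numbers refer to the arXiv version.

\bibitem[Ish21]{Ish21} S.~Ishii, \emph{The minimal log discrepancies on a smooth surface in positive characteristic}, Math. Z. \textbf{297} (2021).

\bibitem[Kaw17]{Kaw17} M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, arXiv:1606.01611.

\bibitem[Kaw23]{Kaw23} M.~Kawakita, \emph{Minimal log discrepancies on smooth threefolds}, arXiv:2312.13599.

\bibitem[Kaw24]{Kaw24} M.~Kawakita, \emph{Minimal log discrepancies on a fixed threefold}, arXiv:2412.03006.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

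\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LX21]{LX21} J.~Liu and L.~Xie, \emph{Divisors computing minimal log discrepancies on lc surfaces}, arXiv:2101.00138.

\bibitem[MN18]{MN18} M.~Musta\c{t}\u{a} and Y.~Nakamura, \emph{A boundedness conjecture for minimal log discrepancies on a fixed germ}, arXiv:1502.00837.

\bibitem[PW22]{PW22} Zs.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. \textbf{144} (2022).

\bibitem[Pos]{Pos} Q.~Posva, \emph{Pathological MMP singularities as $\alpha_p$-quotients}, arXiv preprint.

\bibitem[RS76]{RS76} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Math. USSR-Izv. \textbf{10} (1976), 1205--1237.

\end{thebibliography}

\end{document}
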